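\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\END}{\mathcal{E}nd\,}
\newcommand{\HOM}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Vector bundles on twisted ind-Grassmannians]
{Triviality and nontriviality of vector bundles on twisted ind-Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A twisted ind-Grassmannian is a direct limit $\GG$ of Grassmannians under embeddings $\phi_m$, infinitely many of which have degree at least two. A theorem of Penkov and Tikhomirov asserts that all vector bundles of finite rank on $\GG$ are trivial if $\GG$ is sufficiently twisted. We show that this is false as stated, and we give a short proof of the corrected statement for every twisted $\GG$. A nontrivial bundle exists if and only if almost all $\phi_m$ preserve a tautological bundle of constant rank $r\ge2$ up to twist and duality. In that case the bundles on $\GG$ are classified by the representations of $PGL(r)$.

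2020 Mathematics Subject Classification, Primary 14M15, (Secondary 14J60).
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An {\it ind-Grassmannian} $\GG$ is the direct limit of a sequence of closed embeddings
\begin{equation}\label{chain}
G_1\stackrel{\phi_1}{\hookrightarrow}G_2\stackrel{\phi_2}{\hookrightarrow}G_3\stackrel{\phi_3}{\hookrightarrow}\dots,
\qquad G_m=G(r_m,V_m),
\end{equation}
of complex Grassmannians. The degree of $\phi_m$ is defined by $\phi_m^*\OO(1)\simeq\OO(\deg\phi_m)$, and $\GG$ is {\it twisted} if infinitely many of these degrees exceed $1$. A {\it vector bundle} on $\GG$ is a sequence $\EE=\{E_m\}$ of bundles of the same finite rank together with identifications $\phi_m^*E_{m+1}=E_m$. The first results on such bundles concern embeddings of degree one. Barth, Van de Ven, Tyurin and Sato proved that every bundle on $\PP^\infty$ is a sum of line bundles, \cite{BV}, \cite{T}, \cite{S1}, and Sato proved that every bundle on $\GG(r,\infty)$ is homogeneous, \cite{S2}.

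The twisted case was taken up by Donin and Penkov, who showed that all bundles are trivial when the $G_m$ are projective spaces, \cite{DP}. Penkov and Tikhomirov conjectured the same for every twisted $\GG$ and treated bundles of rank two, \cite{PT1}. The main theorem of \cite{PT2} asserts the conjecture for {\it sufficiently twisted} $\GG$, that is, when $r_m/(\deg\phi_1\cdots\deg\phi_{m-1})\to0$. The later paper \cite{PT3} asserts it in general.

{\it Neither assertion can be proved as stated, because of the following counterexample.} Fix $r\ge2$ and a space $V_1$ with $\dim V_1\ge2r$. Put $V_{m+1}=V_m\otimes(\Lambda^rV_m)^{\otimes m}$ and
\begin{equation}\label{example}
\phi_m:G(r,V_m)\to G(r,V_{m+1}),\qquad A\mapsto A\otimes(\Lambda^rA)^{\otimes m}.
\end{equation}
This morphism is injective and $GL(V_m)$-equivariant, hence a closed embedding. The tautological bundles $S_m$ satisfy $\phi_m^*S_{m+1}=S_m(-m)$. Thus $\deg\phi_m=1+rm$, and $\GG$ is sufficiently twisted. On the other hand,
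$$
\phi_m^*\END S_{m+1}=\END S_m .
$$
So $\{\END S_m\}$ is a vector bundle on $\GG$. It is nontrivial, since the restriction of $\END S_m$ to a line has $\OO(1)$ as a summand. We have not found this observation in the literature.

We prove that all counterexamples are of this nature. Using the isomorphism $G(r,V)\simeq G(\dim V-r,V^\vee)$, we always arrange that $2r_m\le\dim V_m$. We call a twisted $\GG$ {\it exceptional of type $r$}, where $r\ge2$, if for all large $m$ one has $r_m=r$ and
\begin{equation}\label{exceptional}
\phi_m^*S_{m+1}\simeq S_m(t_m)\quad\text{or}\quad\phi_m^*S_{m+1}\simeq S_m^\vee(t_m)
\qquad\text{for some }t_m\in\ZZ .
\end{equation}
Our main result, Theorem \ref{main}, says that {\it all vector bundles on a twisted ind-Grassmannian are trivial if and only if it is not exceptional}. It also lists the bundles in the exceptional case. Hence it gives the conclusion of \cite{PT2} and \cite{PT3} in every case where that conclusion is true, with no condition on the growth of $r_m$.

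The idea is to pull $E_m$ back to the bundle $U_m$ of projective frames of $S_m$. This variety is the complement of a subset of large codimension in a projective space, and a bundle on it splits as soon as it splits on a single plane. For large $m$ the bundle $E_m$ is semistable with bounded second Chern class, and this produces such a plane. The pull-back is then trivial, so $E_m$ comes from a representation of $PGL(r_m)$. The moduli of pointed curves, the Hilbert schemes and the constructions on $\PP^1\times\PP^1$ of \cite{PT2} are not needed. Apart from textbook facts, we use only the two classical theorems recalled in Section \ref{notation}.

Several ingredients are adapted from earlier work, and we include their proofs. Lemma \ref{tower} is due to Coand\u a and Trautmann \cite{CT}, who build on an idea of Kempf. Proposition \ref{GM} is a Grauert--M\"ulich theorem; for lines it is in \cite[Theorem 4.2]{PT1}. Steps 1 and 2 of Section \ref{mainsec} develop arguments given for rank two in \cite[Corollary 5.1, Lemma 5.2]{PT1}. The images of lines in $U_m$ are essentially the Segre curves of \cite{PT2}, and the passage from a plane to $U_m$ is a form of the Horrocks criterion for reflexive sheaves, cf.\ \cite{AY}.

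\section{Notation and Conventions}\label{notation}

Varieties, bundles and representations are algebraic over $\CC$, and representations are finite dimensional. A bundle {\it splits} if it is a direct sum of line bundles. The {\it splitting type} of the bundle $\bigoplus_{i=1}^k\OO_{\PP^1}(a_i)$ is the sequence $a_1\ge\dots\ge a_k$. Chern classes on projective spaces, and first Chern classes on Grassmannians, are regarded as integers. A bundle $\EE$ on $\GG$ is trivial if and only if every $E_m$ is trivial, since in the latter case the maps $H^0(E_{m+1})\to H^0(E_m)$ are bijective.

Throughout, $G=G(r,V)$ is the Grassmannian of $r$-dimensional subspaces of $V$, with $n=\dim V\ge 2r$ and $n\ge3$. Its tautological subbundle is $S$, and $\OO_G(1)=\det S^\vee$. Put $h=c_1(S^\vee)$ and $s=c_2(S^\vee)$, so that $c_2(V/S)=h^2-s$. The group $H^4(G,\ZZ)$ has the basis $h^2,s$ if $r\ge2$, and the basis $h^2$ if $r=1$. For a bundle $E$ on $G$ we write
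\begin{equation}\label{c2}
c_2(E)=\lambda h^2+\mu s,\qquad\lambda,\mu\in\ZZ,
\end{equation}
with $\mu=0$ if $r=1$. We say that $E$ is {\it semistable of degree zero} if $c_1(E)=0$ and $c_1(E')\le0$ for every coherent subsheaf $E'\subset E$.

We use the following two theorems.

\smallskip
{\it Horrocks' criterion} \cite[Ch.~I, Theorem 2.3.1]{OSS}. A bundle $F$ on $\PP^2$ splits if $H^1(F(t))=0$ for all $t\in\ZZ$.

\smallskip
{\it Grothendieck's Lefschetz theorem for sections} \cite[Ch.~IV, \S1]{H}. Let $\Pi$ be a plane in a projective space, $U$ an open set containing $\Pi$, and $F$ a bundle on $U$. Then every section of $F$ over the formal neighbourhood of $\Pi$ comes from a section over $U$.

\smallskip
\noindent (Shrinking $U$ around $\Pi$ does not change $H^0(U,F)$, because every hypersurface meets $\Pi$.)

\section{A splitting theorem on projective spaces}\label{splitsec}

This section is devoted to the following finite form of the Barth--Van de Ven--Tyurin--Sato theorem.

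\begin{theorem}\label{split}
For all $k,c\in\ZZ_{>0}$ there is an integer $N(k,c)\ge3$ with the following property. Let $F$ be a bundle of rank $k$ on $\PP^q$, $q\ge N(k,c)$, with $c_1(F)=0$ and $|c_2(F)|\le c$. Suppose that its splitting type on some line $l$ satisfies $|a_i|\le k$ for all $i$. Then $F_{|\Pi}\simeq\bigoplus_i\OO_\Pi(a_i)$ for every plane $\Pi\supset l$.
\end{theorem}

\begin{proof}
Put $F_0=F_{|\Pi}$, $\HH=\END F_0$ and $\beta=\sum_{i>0}h^1(\HH(-i))$. By Lemma \ref{bound} below, $\beta$ is bounded in terms of $k$ and $c$. By Lemma \ref{tower}, $F_0$ splits if $q\ge\beta+3$. The degrees of the summands are then read off on $l$.
\end{proof}

The two lemmas keep this notation. The first is the usual regularity argument, cf.\ \cite[Lecture 14]{M}.

\begin{lemma}\label{bound}
The number $\beta$ is bounded by a function of $k$ and $c$.
\end{lemma}

\begin{proof}
Since $\HH$ is self-dual, Serre duality gives $\beta=\sum_{t\ge-2}h^1(\HH(t))$. The summands of $\HH_{|l}$ have degrees between $-2k$ and $2k$. The exact sequences
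$$
0\to\HH(t-1)\to\HH(t)\to\HH_{|l}(t)\to0
$$
give $h^0(\HH(t))\le\sum_{u\le t}h^0(\HH_{|l}(u))$. We also have $h^2(\HH(t))=h^0(\HH(-t-3))$ and, by Riemann--Roch, $\chi(\HH(t))=k^2(t+1)(t+2)/2-2kc_2(F)$. Hence $h^1(\HH(t))$ is bounded in terms of $k$ and $c$ for $-2\le t\le2k$.

For $t>2k$ the map $H^1(\HH(t-1))\to H^1(\HH(t))$ is surjective. If it is bijective, then $H^0(\HH(t))\to H^0(\HH_{|l}(t))$ is surjective. As $\HH_{|l}(t)$ has no negative summand, multiplication by linear forms gives the same surjectivity for all larger $t$. Then $h^1(\HH(u))$ is constant for $u\ge t-1$, hence zero by Serre vanishing. So from $t=2k$ on, $h^1(\HH(t))$ decreases strictly until it vanishes. Therefore $\sum_{t>2k}h^1(\HH(t))\le h^1(\HH(2k))^2$.
\end{proof}

\begin{lemma}[\cite{CT}]\label{tower}
If $q\ge\beta+3$, then $F_0$ splits.
\end{lemma}

\begin{proof}
Choose coordinates $x_0,x_1,x_2,y_1,\dots,y_{q-2}$ with $\Pi=\{y=0\}$, and let $\pi$ be the projection $(x:y)\mapsto(x:0)$. Put $R=\CC[y_1,\dots,y_{q-2}]$. For a homogeneous ideal $J\subset(y)$ of $R$, let $\Pi_i(J)\subset\PP^q$ be the subscheme defined by $J+(y)^{i+1}$. Via $\pi$, its structure sheaf is $\bigoplus_{j=0}^i\OO_\Pi(-j)\otimes(R/J)_j$.

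Start with $J=0$ and with the identity map $\pi^*F_0\to F$ over $\Pi_0(J)=\Pi$. Suppose that an isomorphism $\pi^*F_0\to F$ is given over $\Pi_{i-1}(J)$. The obstruction to extending it over $\Pi_i(J)$ lies in $H^1(\HH(-i))\otimes(R/J)_i$ and is functorial in $J$. It therefore vanishes after we add $h^1(\HH(-i))$ suitable forms of degree $i$ to $J$, which does not change $\Pi_{i-1}(J)$. The extension is again an isomorphism.

Doing this for all $i>0$ uses at most $\beta<q-2$ forms, so these forms have a nontrivial common zero. The zero defines a linear subspace $\PP^3\supset\Pi$ such that $F\simeq\pi^*F_0$ on every infinitesimal neighbourhood $\Pi_i$ of $\Pi$ in $\PP^3$. For large $t$ we have $H^1(F_{|\PP^3}(t))=0$. For such $t$ and all large $i$ we have $H^2(F_{|\PP^3}(t-i-1))=0$. Consequently
$$
0=H^1(F_{|\Pi_i}(t))=\bigoplus_{j=0}^iH^1(F_0(t-j)).
$$
Thus $H^1(F_0(u))=0$ for all $u\in\ZZ$, and Horrocks' criterion applies.
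\end{proof}

\section{An estimate for the generic splitting type}\label{GMsec}

To apply Theorem \ref{split} we need rational curves on which the splitting type is small. Fix $1\le j\le r$ and put $\cA=\OO_{\PP^1}(-1)^j\oplus\OO_{\PP^1}^{r-j}$. Let $B_j\subset H^0(\cA^\vee\otimes V)$ be the nonempty open set of fibrewise injective maps $b:\cA\to V\otimes\OO_{\PP^1}$. Each $b$ defines a morphism $f_b:\PP^1\to G$, $z\mapsto b(\cA_z)$, of degree $j$. For $j=1$ its image is a line.

\begin{proposition}\label{GM}
Let $E$ be a bundle of rank $k$ on $G$, semistable of degree zero. For general $b\in B_j$ the splitting type of $f_b^*E$ satisfies $|a_i|<k$ for all $i$.
\end{proposition}

\begin{proof}
We follow the standard method, \cite[Ch.~II, \S2.1]{OSS}. The morphism $e:B_j\times\PP^1\to G$, $(b,z)\mapsto f_b(z)$, is $GL(V)$-equivariant. Hence it is a Zariski locally trivial fibration, and its fibres are smooth and irreducible. Along $\{b\}\times\PP^1$, the differential of $e$ in the direction of $B_j$ is the composition of the surjections
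$$
H^0(\cA^\vee\otimes V)\otimes\OO_{\PP^1}\to\cA^\vee\otimes V\to\cA^\vee\otimes(V/\cA)=f_b^*T_G .
$$
Their kernels are $\OO(-1)^{jn}$ and $\cA^\vee\otimes\cA$. On $\{b\}\times\PP^1$ the relative tangent bundle $\cT_e$ is a successive extension of these two kernels and $T_{\PP^1}$. So it is a successive extension of line bundles of degree $\ge-1$.

Let $B\subset B_j$ be a dense open set on which the splitting type $(a_i)$ of $f_b^*E$ is constant. As $\sum a_i=0$, it suffices to exclude a gap $a_p-a_{p+1}\ge2$. Given such a gap, the first $p$ summands form a subbundle $K\subset e^*E$ on $Y=B\times\PP^1$. On each $\{b\}\times\PP^1$ the summands of $\HOM(K,e^*E/K)$ have degree $\le-2$. Hence every homomorphism $\cT_e\to\HOM(K,e^*E/K)$ on $Y$ is zero. The differentials of the maps
$$
Y\cap e^{-1}(x)\to G(p,E_x),\qquad y\mapsto K_y,
$$
form such a homomorphism, so these maps are constant. Therefore $K$ descends to a subbundle of $E$ over the open set $e(Y)$. Extend it to a coherent subsheaf $E'\subset E$. Then $jc_1(E')=a_1+\dots+a_p>0$, contrary to semistability.
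\end{proof}

\section{The bundle of projective frames on $G(r,V)$}\label{frames}

Let $U\subset\PP(\Hom(\CC^r,V))$ be the open set of injective maps, and let $\rho:U\to G$ send a map to its image. This is the principal $PGL(r)$-bundle of projective frames of $S$, and
\begin{equation}\label{rhoS}
\rho^*S\simeq\OO_U(-1)^r .
\end{equation}
The complement of $U$ has codimension $n-r+1\ge2$ (it is empty if $r=1$). Hence {\it every morphism from $U$ to an affine variety is constant}.

A representation $W$ of $PGL(r)$ defines a homogeneous bundle $W_G=U\times^{PGL(r)}W$ on $G$. We recover $W$ as $H^0(U,\rho^*W_G)$, and the functor $W\mapsto W_G$ is fully faithful. If $E$ is a bundle on $G$ with $\rho^*E$ trivial, then the evaluation map $H^0(U,\rho^*E)\otimes\OO_U\to\rho^*E$ is an equivariant isomorphism. Thus
\begin{equation}\label{descent}
\rho^*E\text{ is trivial}\iff E\simeq W_G\text{ for some }W .
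\end{equation}

\begin{proposition}\label{key}
Let $E$ be a bundle of rank $k$ on $G$, semistable of degree zero. Let $\lambda,\mu$ be as in (\ref{c2}), and let $c\in\ZZ_{>0}$.

(i) If $|\lambda|+|\mu|\le c$ and $r\ge N(k,c)$, then $\mu=0$.

(ii) If $|r^2\lambda+\binom r2\mu|\le c$ and $n-r\ge N(k,c)$, then $\rho^*E$ is trivial.
\end{proposition}

\begin{proof}
(i) Proposition \ref{GM} with $j=1$ gives a line $\{A\mid V^{r-1}\subset A\subset V^{r+1}\}$ in $G$ on which $|a_i|<k$. This line lies in the projective spaces
$$
\{A\mid V^{r-1}\subset A\}\simeq\PP^{n-r},\qquad\{A\mid A\subset V^{r+1}\}\simeq\PP^r .
$$
On them $s$ restricts to $0$ and to $h^2$ respectively, so $c_2(E)$ restricts to $\lambda$ and to $\lambda+\mu$. Since $n-r\ge r\ge N(k,c)$, Theorem \ref{split} shows that both numbers equal $\sum_{i<i'}a_ia_{i'}$.

(ii) Put $F=\rho^*E$. An element $b\in B_r$ is the same thing as a parametrized line $l\subset U$, and $f_b=\rho_{|l}$. So Proposition \ref{GM} with $j=r$ gives a line $l\subset U$ on which the splitting type of $F$ satisfies $|a_i|<k$. A general linear subspace $\PP^{n-r}$ through $l$ misses the complement of $U$, for dimension reasons. By (\ref{rhoS}), on this subspace $c_2(F)=r^2\lambda+\binom r2\mu$. Theorem \ref{split} now yields a plane $\Pi\subset U$ and an isomorphism $L_{|\Pi}\to F_{|\Pi}$, where $L=\bigoplus_i\OO_U(a_i)$.

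This isomorphism extends successively to all infinitesimal neighbourhoods of $\Pi$ in $U$. Indeed, the obstructions lie in sums of copies of the groups $H^1(\Pi,(\END L_{|\Pi})(-i))$, which vanish. By Grothendieck's theorem it extends to a homomorphism $\alpha:L\to F$ on $U$. The divisor of $\det\alpha$ misses $\Pi$ and is therefore empty. So $F\simeq L$.

The images of all homomorphisms $\OO_U(a_1)\to F$ span a subbundle $\OO_U(a_1)^p\subset F$ with $p>0$. This subbundle is $PGL(r)$-invariant, so it descends to a subbundle $E'\subset E$ with $rc_1(E')=pa_1$. Semistability gives $a_1\le0$. Since $\sum a_i=0$, all $a_i$ vanish.
\end{proof}

The next lemma compares the frame bundles of two Grassmannians. Recall that for $r\ge2$ the group $PGL(r)$ is simple, so each nontrivial homomorphism from it to a linear algebraic group is a closed embedding.

\begin{lemma}\label{lift}
Let $\phi:G\to G'=G(r',V')$ be a morphism, and let $\rho':U'\to G'$ be the bundle of projective frames on $G'$. Suppose that $\rho^*\phi^*W_{G'}$ is trivial for some nontrivial representation $W$ of $PGL(r')$. Then there are a morphism $\psi:U\to U'$ with $\rho'\psi=\phi\rho$ and a homomorphism $\theta:PGL(r)\to PGL(r')$ such that $\psi(ug)=\psi(u)\theta(g)$.
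\end{lemma}

\begin{proof}
Regard $\Gamma=PGL(r')$ as a closed subgroup of $GL(W)$. The principal $\Gamma$-bundle $\rho^*\phi^*U'$ is a reduction of the trivial $GL(W)$-bundle on $U$. It is therefore the pull-back of $GL(W)\to GL(W)/\Gamma$ under a morphism $U\to GL(W)/\Gamma$. The target is affine because $\Gamma$ is reductive, so this morphism is constant. Hence $\rho^*\phi^*U'$ has a section, which gives $\psi$.

Define a morphism $\theta:U\times PGL(r)\to\Gamma$ by $\psi(ug)=\psi(u)\theta(u,g)$. As $\Gamma$ is affine, $\theta$ does not depend on $u$. It follows that $\theta(gg')=\theta(g)\theta(g')$.
\end{proof}

\section{Main result}\label{mainsec}

Let $\GG$ be a twisted ind-Grassmannian (\ref{chain}), and let $\EE=\{E_m\}$ be a bundle of rank $k$ on it. Put $n_m=\dim V_m$, and let $d_m$ be the degree of the embedding $\Phi_m=\phi_{m-1}\circ\dots\circ\phi_1:G_1\to G_m$. Then $d_m\to\infty$. An embedding of degree $>1$ raises the dimension, and $\dim G_m\le(n_m-r_m)^2$, so also $n_m-r_m\to\infty$. After omitting finitely many terms, we may fix a line and a plane $l\subset\Pi\subset G_1$. We write $c_2(E_m)=\lambda_mh^2+\mu_ms$ as in (\ref{c2}), and we denote the bundles of projective frames by $\rho_m:U_m\to G_m$.

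\medskip
{\it Step 1: for large $m$, the bundle $E_m$ is semistable of degree zero.}
The integer $c_1(E_i)$ is divisible by $d_m/d_i$ for all $m>i$, so it is zero. Suppose that $E_m$ has a subsheaf of rank $p$ with $c_1>0$. Taking its determinant, we see that $(\Lambda^pE_m)(-1)$ has a nonzero section. For general $g\in GL(V_m)$ this section does not vanish identically on the curve $g\Phi_m(l)$. By semicontinuity in $g$, the restriction of $(\Lambda^pE_m)(-1)$ to $\Phi_m(l)$ also has a nonzero section. In other words, $H^0((\Lambda^pE_1)_{|l}(-d_m))\ne0$. This is impossible for large $m$.

\medskip
{\it Step 2: the sequences $\lambda_m$ and $\mu_m$ are bounded.}
Since $\phi_m^*h^2$ is a multiple of $h^2$, the integer $\mu_m$ is a multiple of $\mu_{m+1}$. So if $\mu_i\ne0$ for some $i$, then $|\mu_m|\le|\mu_i|$ for all $m\ge i$. Thus $\mu_m$ is bounded.

The classes $s$ and $h^2-s$ are second Chern classes of globally generated bundles, so they are nonnegative on surfaces. Hence the number $\sigma_m=\Phi_m^*s\cdot\Pi$ lies between $0$ and $d_m^2$. The equality $c_2(E_1)\cdot\Pi=\lambda_md_m^2+\mu_m\sigma_m$ now gives $|\lambda_m|\le|\mu_m|+|c_2(E_1)\cdot\Pi|$.

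\medskip
{\it Step 3: for large $m$, the bundle $\rho_m^*E_m$ is trivial.}
By Proposition \ref{key}(ii) it suffices to show that the sequence $r_m^2\lambda_m+\binom{r_m}2\mu_m$ is bounded. If $r_m$ is bounded, this follows from Step 2. If $r_m$ is unbounded, then Steps 1 and 2 and Proposition \ref{key}(i) give $\mu_m=0$ for infinitely many $m$. For these $m$ and any $i<m$ we have $c_2(E_i)=\lambda_m(d_m/d_i)^2h^2$. So each $c_2(E_i)$ is divisible by arbitrarily large integers, and all $\lambda_i$ and $\mu_i$ vanish.

\medskip
In view of (\ref{descent}), we have shown that for all large $m$
\begin{equation}\label{rep}
E_m\simeq(W_m)_{G_m},\qquad W_m:=H^0(U_m,\rho_m^*E_m),
\end{equation}
where $W_m$ is a $k$-dimensional representation of $PGL(r_m)$. This leads to the theorem.

\begin{theorem}\label{main}
Let $\GG$ be a twisted ind-Grassmannian.

(i) If $\GG$ is not exceptional, then every vector bundle of finite rank on $\GG$ is trivial.

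(ii) If $\GG$ is exceptional of type $r$, then there is a rank-preserving equivalence between the category of vector bundles of finite rank on $\GG$ and the category of representations of $PGL(r)$. Trivial bundles correspond to trivial representations. In particular, $\GG$ carries a nontrivial bundle of rank $r^2-1$.
\end{theorem}

\begin{proof}
(i) Suppose that $\EE$ is nontrivial. Then for all large $m$ the representation $W_m$ in (\ref{rep}) is nontrivial, hence faithful. So $r_m\ge2$ and $r_m^2-1\le k^2$. By Lemma \ref{lift}, the principal bundle $\phi_m^*U_{m+1}$ is induced from $U_m$ by a homomorphism $\theta_m:PGL(r_m)\to PGL(r_{m+1})$. Then $W_m\simeq\theta_m^*W_{m+1}$, so $\theta_m$ is nontrivial, hence injective.

Thus the bounded sequence $r_m$ is eventually nondecreasing, and so it is eventually equal to some $r\ge2$. From then on $\theta_m$ is an automorphism of $PGL(r)$. Up to conjugation it is $g\mapsto g$ or $g\mapsto{}^tg^{-1}$. Accordingly, the projective bundle $\PP(\phi_m^*S_{m+1})$ is isomorphic to $\PP(S_m)$ or to $\PP(S_m^\vee)$. Vector bundles with isomorphic projectivizations differ by a line bundle, so (\ref{exceptional}) holds and $\GG$ is exceptional.

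(ii) For large $m$, the isomorphisms (\ref{exceptional}) lift $\phi_m$ to morphisms $\psi_m:U_m\to U_{m+1}$ that are equivariant up to an automorphism of $PGL(r)$. Changing the actions on the successive $U_m$ by automorphisms, we make all $\psi_m$ equivariant. Every representation $W$ then defines a bundle $\{W_{G_m}\}$ on $\GG$, the first few terms being obtained by restriction. This functor is fully faithful because each functor $W\mapsto W_{G_m}$ is.

Now let $\EE$ be any bundle on $\GG$. For large $m$, evaluation identifies the space $W_m$ of (\ref{rep}) with any fibre of $\rho_m^*E_m$. So the maps $\psi_m^*:W_{m+1}\to W_m$ are isomorphisms of representations. They identify all these $W_m$ with one representation $W$, and the evaluation maps give $\EE\simeq\{W_{G_m}\}$. The adjoint representation gives the last assertion.
\end{proof}

Part (i) applies whenever the sequence $r_m$ is not eventually constant. It also applies when the $G_m$ are projective spaces, as in \cite{DP}. The following corollary recovers the rank two theorem of \cite{PT1} for twisted $\GG$, and confirms the homogeneity predicted in \cite[Conjecture 1.1(ii)]{PT1}.

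\begin{corollary}\label{cor}
Let $\EE$ be a vector bundle on a twisted ind-Grassmannian. Then $E_m$ is homogeneous for large $m$. If $\rk\EE\le2$, or if $c_2(E_m)=0$ for all $m$, then $\EE$ is trivial.
\end{corollary}

\begin{proof}
Homogeneity follows from (\ref{rep}). So does the case $\rk\EE\le2$, since $PGL(r)$ has no nontrivial representation of dimension $\le2$. Finally, let $W$ be a nontrivial representation of $PGL(r)$. On a plane in $G$ where $S\simeq\OO(-1)\oplus\OO^{r-1}$ we have $W_G\simeq\bigoplus_i\OO(-w_i)$, where the $w_i$ are the weights of the subgroup $\{\mathrm{diag}(z,1,\dots,1)\}$ in $W$. Their sum is zero, and they do not all vanish because $W$ is faithful. So on this plane $c_2(W_G)=-\frac12\sum w_i^2\ne0$.
\end{proof}

We end by locating the gap in \cite{PT2}. In Section 7 of that paper, an inequality from \cite{DP} is applied to a pull-back $E_X$ of $E_m$ to $X=\PP^1\times\PP^1$. In its general form, \cite[Lemma 2.5]{DP}, this inequality contains the term
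$$
-\chi(E_X)-\chi(E_X^\vee)=2c_2(E_X)-2\rk E_X .
$$
The version used in \cite{PT2} omits $2c_2(E_X)$. This is justified on a twisted projective ind-space, where all Chern classes vanish by divisibility. On a twisted ind-Grassmannian, Corollary \ref{cor} shows that the vanishing of the classes $c_2(E_m)$ is equivalent to the triviality that was to be proved. We have not examined the argument of \cite{PT3}, whose statement is also contradicted by (\ref{example}).

The examples at the end of \cite{PT2}, defined by the line bundles $\OO(1,k_m)$ on the flag varieties $Fl(1,r;V_m)$, satisfy $\phi_m^*S_{m+1}\simeq S_m(-k_m)$. For $r\ge2$ they are therefore all exceptional, and their vector bundles are described by Theorem \ref{main}(ii).

\end{document}
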